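\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tv}{d_{\rm TV}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Proper estimation of Poisson binomial distributions]{Proper estimation of Poisson binomial distributions in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We estimate the law of a sum of $n$ independent Bernoulli variables with unknown parameters, under the constraint that the estimator be itself a law of this kind. Diakonikolas, Kane and Stewart reached accuracy $\eps$ in total variation in time $(1/\eps)^{O(\log\log(1/\eps))}$ and conjectured that polynomial time is possible. We prove this conjecture. Our estimator is computed in time polynomial in $1/\eps$ and $\log n$, uses the optimal number $O(\eps^{-2}\sqrt{\log(1/\eps)})$ of observations, and satisfies an oracle inequality when the model is misspecified. It is based on the logarithmic derivative of the generating function, which turns the fitting problem into quadratic equations in $O(\log(1/\eps))$ unknowns.
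\end{abstract}
\maketitle

\noindent{\sc Keywords.} Logarithmic derivative; Oracle inequality; Poisson binomial distribution; Proper learning; Real-rooted polynomials.

\section{Introduction}
Sums of independent Bernoulli variables with unequal parameters occur in survey sampling, reliability, combinatorics and game theory (see Chen and Liu (1997), Tang and Tang (2023)). Their laws are called Poisson binomial distributions. When only the sum is observed, the individual parameters are out of reach, but the law can be estimated in total variation from a number of observations that does not depend on the number $n$ of summands. An estimator is called \emph{proper} if it is given as a vector of $n$ Bernoulli parameters. The model is far from convex, and computing a proper estimator has proved much harder than computing an arbitrary one.

Daskalakis, Diakonikolas and Servedio (2015), in work first presented in 2012, gave a proper estimator with accuracy $\eps$ and running time $(1/\eps)^{O(\log^2(1/\eps))}$. It searches the covers of Daskalakis and Papadimitriou (2015). Diakonikolas, Kane and Stewart (2016a) showed that the optimal sample size is of order $\eps^{-2}\sqrt{\log(1/\eps)}$ and attained it with an efficient estimator which is not proper. They also showed that an $\eps$-cover needs $(1/\eps)^{\Omega(\log(1/\eps))}$ elements, so that no exhaustive search of a cover is polynomial. The closest earlier work is Diakonikolas, Kane and Stewart (2016b). These authors approximate any law of the model by one with $O(\log(1/\eps))$ distinct parameters, enumerate the possible multiplicities, and solve a polynomial system for each choice. Both the number of systems and the cost of each are $(1/\eps)^{O(\log\log(1/\eps))}$. They conjectured that a polynomial algorithm exists, and noted that none was known even for $n=O(\log(1/\eps))$. We know of no later improvement.

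In this paper we prove the conjecture, with the optimal sample size and without assuming that the model is correct. The starting point comes from inference for L\'evy processes. Comte and Genon-Catalot (2008) observe that the logarithmic derivative of the characteristic function of an increment is linear in the unknown jump density, and they exploit this relation below a frequency cut-off. A Poisson binomial law has the same structure. If its parameters take the values $x_j$ with multiplicities $m_j$, then $G(y)=\E(1+y)^X=\prod_j(1+x_jy)^{m_j}$, and
\begin{equation}\label{basic}
\frac{G'(y)}{G(y)}=\sum_j\frac{m_jx_j}{1+x_jy}=\frac{W(y)}{D(y)},\qquad\mbox{that is,}\qquad DG'=WG .
\end{equation}
The degrees of $D$ and $W$ are bounded by the number of distinct parameters, however large $n$ is. The last equation is bilinear, and after a frequency cut-off only $O(\log(1/\eps))$ coefficients of $G$ matter. A quadratic system in that many unknowns can be solved in time polynomial in $1/\eps$.

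Three difficulties remain. First, the $m_j$ must be integers. We impose this by a chain of bilinear relations whose size is the total number of binary digits of the $m_j$. Second, this number of digits must be $O(\log(1/\eps))$. We obtain this by minimizing a criterion with a logarithmic barrier and applying Jensen's formula to its optimality condition. Counting atoms through the zeros of an analytic function is a known device; see Polyanskiy and Wu (2020) for mixture likelihoods. Third, the $x_j$ must be real and lie in $[0,1]$. We do not impose this at all. We show instead that, in a smallest system having such solutions, they fill entire connected components of the solution set. The use of a minimal number of distinct roots is inspired by the degree principle of Timofte (2003) and its proof by Riener (2012). The Fourier localization and the reduction to polynomial systems follow Diakonikolas, Kane and Stewart (2016a,b).

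Section 2 sets the framework and Section 3 gives examples. Section 4 contains the approximation result (Theorem \ref{struct}), the fitting algorithm (Theorem \ref{fit}) and the main result (Theorem \ref{main}). Proofs are in Section 5. The Appendix states the results that we quote.

\section{Framework and assumptions}
Let $\cP_n$ be the set of laws of $\xi_1+\dots+\xi_n$, where the $\xi_i$ are independent Bernoulli variables with parameters $p_i\in[0,1]$. For $Q\in\cP_n$, we write $X$ for a variable with law $Q$, and $\mu_Q$, $\sigma_Q^2$, $\psi_Q$ for its mean, variance and characteristic function. We assume the following.
\begin{itemize}
\item[(H1)] The observations are independent, with a common law $P$ on $\{0,\dots,n\}$.
\item[(H2)] The accuracy $\eps$ and the error probability $\delta$ are negative powers of $2$, and $\eps$ is smaller than an absolute constant $\eps_0$.
\end{itemize}
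We do not assume that $P\in\cP_n$, and we set
$$d(P)=\min_{Q\in\cP_n}\tv(P,Q),\qquad \tv(P,Q)=\tfrac12\|P-Q\|_1 .$$
Running times are counted in bit operations. An element of $\cP_n$ is output as a list of rational parameters with their multiplicities written in binary.

The generating function of $Q\in\cP_n$ determines its parameters up to order. Let $x_1,\dots,x_k$ be the distinct parameters lying in the open interval $(0,1)$, with multiplicities $m_1,\dots,m_k$. The \emph{length} of $Q$ is
$$\ell(Q)=\sum_{j=1}^k\big(1+\lfloor\log_2m_j\rfloor\big).$$
Note that $\sum_jm_j\le\prod_j(1+m_j)-1<2^{\ell(Q)}$.

\begin{prop}\label{elem}
For $Q\in\cP_n$, $|t|\le\pi$ and $z\in\mathbb C$,
$$|\psi_Q(t)|\le e^{-2\sigma_Q^2t^2/\pi^2},\qquad |\E e^{z(X-\mu_Q)}|\le\exp\big(\sigma_Q^2(e^{|z|}-1-|z|)\big).$$
\end{prop}
\noindent{\bf Proof.} We have $|1-p+pe^{it}|^2=1-2p(1-p)(1-\cos t)$ and $1-\cos t\ge2t^2/\pi^2$. For the second bound, expand the exponential and use $\E|\xi_i-p_i|^l\le p_i(1-p_i)$ for $l\ge2$. $\Box$

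\section{Examples}
\subsection{Translated binomial laws}
If $X-a$ is binomial with parameters $m$ and $x\in(0,1)$, the generating function of $X-a$ has logarithmic derivative $mx/(1+xy)$. There is one pole whatever $m$ is, and the length is the number of binary digits of $m$. These laws suffice when the variance is large.

\subsection{Few summands}
If $n=O(\log(1/\eps))$, every law in $\cP_n$ has length $O(\log(1/\eps))$. Its probabilities are polynomials of degree $n$ in $p_1,\dots,p_n$, so general solvers take time $n^{O(n)}$, which is not polynomial in $1/\eps$. The task here is to lower the degree to a constant while keeping $O(n)$ unknowns.

\subsection{Parameters on many scales}
Let $K$ be an integer of order $\log(1/\eps)$, and take $x_j=2^{-K/j}$ and $m_j=\lceil2^{K/j}\rceil$ for $1\le j\le K$. There are only $K$ distinct parameters and the variance is at most $2K$, but the length is at least $K\log K$. So a bound on the number of distinct parameters is not enough for our purpose.

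\section{Statistical strategy}
\subsection{Notations}
The letter $C$ denotes an absolute constant which may change from line to line. Numbered constants are absolute integers, fixed in order of appearance, and $\eps_0$ is chosen last. Put
$$\kappa=\big\lceil\sqrt{\log(1/\eps)}\big\rceil,\qquad K=\kappa^2,$$
so that $\log(1/\eps)\le K\le4\log(1/\eps)$. We use two independent samples of size $N$, where $N$ is an integer between $2(\kappa+\log(1/\delta))/\eps^2$ and twice this number.

Let $\hat F$ be the empirical distribution function of the first sample and $\hat P$ the empirical law of the second. Let $q_-$ and $q_+$ be the smallest integers at which $\hat F\ge1/4$ and $\hat F\ge3/4$ respectively. Define a center and a scale by
$$c=q_-,\qquad s=q_+-q_-+1,$$
and set, for $u>0$,
$$\cP(u)=\big\{Q\in\cP_n:\ |\mu_Q-c|\le us,\quad s^2/u^2\le1+\sigma_Q^2\le u^2s^2\big\}.$$

\begin{lem}\label{loc}
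If $P^*\in\cP_n$ has distribution function $F^*$ and $\sup|\hat F-F^*|\le1/20$, then $P^*\in\cP(5)$.
\end{lem}

\subsection{The approximation classes}\label{classes}
In Sections \ref{classes} to \ref{fixed}, $c$ and $s$ are fixed integers with $1\le s\le1/\eps$.

Fix a real even Schwartz function $\varphi$ whose Fourier transform $\varphi^*$ has values in $[0,1]$, equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Let $C_0\ge\int|\varphi'|$. The frequency cut-off and the bin width are
$$T=\min\Big(\pi,\frac{65\kappa}{s}\Big),\qquad h=\max\Big(1,\Big\lfloor\frac{s}{130\,C_0\kappa}\Big\rfloor\Big).$$
Let $J=C_1K$. The bins are $I_j=\{c+jh,\dots,c+(j+1)h-1\}$ for $-J\le j<J$, and $I$ is their union. The next proposition says that $O(K)$ moments determine the bin probabilities, and that these control the total variation distance.

\begin{prop}\label{hist}
For suitable $C_1,C_2$ and $L=C_2K$, the following holds.
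\begin{enumerate}
\item[(i)] One can compute in time $\eps^{-C}$ rationals $r_{j,l}$ with $O(K^2)$ bits such that $\lambda_j(Q)=\sum_{l=0}^Lr_{j,l}\,\E(X-c)^l$ satisfies
$$\sum_j|\lambda_j(Q)-Q(I_j)|\le\eps\qquad\mbox{for all }Q\in\cP(10).$$
\item[(ii)] For all $Q,Q'\in\cP(10)$,
$$\tv(Q,Q')\le\sum_j|Q(I_j)-Q'(I_j)|+3\eps .$$
\end{enumerate}
\end{prop}

We search among laws of small length, which is justified by the following result.

\begin{thm}\label{struct}
There is a constant $C_3$ such that, with $B=C_3K$, every $P^*\in\cP(5)$ is within total variation distance $3\eps$ of a law $Q\in\cP(10)$ with $\ell(Q)\le B$.
\end{thm}

There are at most $4^B=\eps^{-O(1)}$ vectors of multiplicities with length at most $B$. This improves on the count $(1/\eps)^{O(\log\log(1/\eps))}$ of Diakonikolas, Kane and Stewart (2016b).

\subsection{Estimation strategy}\label{strategy}
Define the contrast
$$\gamma_N(Q)=\sum_j|\lambda_j(Q)-\hat P(I_j)| .$$
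For $\eta>0$, we say that $Q$ is \emph{$\eta$-feasible} if
$$Q\in\cP(10),\qquad \ell(Q)\le B,\qquad\gamma_N(Q)\le\eta .$$
We now use (\ref{basic}) to look for such a law.

A polynomial \emph{of type $d$} is a real polynomial $A$ with $A(0)=1$ and degree at most $d$. It can be written $\prod_{i=1}^d(1+x_iy)$, where $x_1,\dots,x_d$ are the complex roots of the monic polynomial $x^dA(-1/x)$. We call them the \emph{parameters} of $A$; some may be zero. Under multiplication, types add and the multisets of parameters are joined.

A \emph{shape} is a family of nonnegative integers $a$ and $(d_b,\alpha_b)_{0\le b<B}$ such that
$$d_0\ge\dots\ge d_{B-1},\qquad\alpha_b\le d_b,\qquad\sum_bd_b\le B,$$
$$|a-c|\le10s+2^B,\qquad a+\sum_b2^b\alpha_b\le n .$$
Put $d_B=0$, $D_B=1$ and $W_B=0$. For a given shape, the unknowns are:
\begin{itemize}
\item for $0\le b<B$, polynomials $D_b,A_b,U_b,V_b$ of types $d_b$, $\alpha_b$, $d_b-\alpha_b$, $d_b-d_{b+1}$, and a real polynomial $W_b$ of degree less than $d_b$;
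\item real numbers $e_1,\dots,e_L$, with which we form $E(y)=1+\sum_{l=1}^Le_ly^l$.
\end{itemize}
They must satisfy
\begin{gather}
D_b=A_bU_b=D_{b+1}V_b,\qquad W_b=A_b'U_b+2W_{b+1}V_b\qquad(0\le b<B),\label{S1}\\
D_0E'\equiv W_0E\pmod{y^L}.\label{S2}
\end{gather}
Dividing the last equation of (\ref{S1}) by $D_b$ gives $W_b/D_b=A_b'/A_b+2W_{b+1}/D_{b+1}$. Therefore
\begin{equation}\label{logder}
\frac{W_0}{D_0}=\frac{G'}{G},\qquad\mbox{where }G=\prod_bA_b^{2^b}.
\end{equation}
The coefficient of $y^{l-1}$ in (\ref{S2}) expresses $le_l$ in terms of $e_1,\dots,e_{l-1}$. Hence, given (\ref{S1}), equation (\ref{S2}) holds if and only if $e_l$ is the coefficient of $y^l$ in $G$ for every $l\le L$.

When $G(y)=\E(1+y)^{X-a}$, we have $e_l=\E\binom{X-a}{l}$. Then $X$ has mean $a+e_1$ and variance $2e_2+e_1-e_1^2$. Moreover $(X-c)^l$ is an integer combination of the $\binom{X-a}{l'}$ with $l'\le l$, so that $\lambda_j$ becomes a rational affine function $\bar\lambda_j(e)$. We add the constraints
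\begin{equation}\label{S3}
\begin{gathered}
|a+e_1-c|\le10s,\qquad s^2/100\le1+2e_2+e_1-e_1^2\le100s^2,\\
\sum_j|\bar\lambda_j(e)-\hat P(I_j)|\le\eta .
\end{gathered}
\end{equation}
The first line consists of four inequalities of the form $g\ge0$, and we write each as $g=w^2$ with its own new unknown $w$. With further new unknowns, we write the second line as
$$\bar\lambda_j(e)-\hat P(I_j)=u_j^2-v_j^2,\qquad\sum_j(u_j^2+v_j^2)+w_0^2=\eta .$$
In this way (\ref{S1}), (\ref{S2}) and (\ref{S3}) become $O(K)$ equations of degree at most two in at most $4B+L+4J+5$ real unknowns. We denote the solution set by $\cZ$. It depends on the shape and on $\eta$.

\subsection{Fitting at a fixed tolerance}\label{fixed}
Most points of $\cZ$ need not correspond to a probability law. Nevertheless, it is enough to inspect one point in each connected component.

\begin{thm}\label{fit}
Let $\eta\in[\eps,4]$ be a power of $2$. There is a deterministic algorithm, running in time $\eps^{-C}\log^C(2n/\delta)$, with the following properties. If no $\eta$-feasible law exists, it reports failure. Otherwise it outputs an element of $\cP_n$ within total variation distance $\eps$ of an $\eta$-feasible law.
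\end{thm}

\subsection{Study of the adaptive estimator}
The estimator $\tilde P$ is defined according to the observed scale $s$.

If $s\le1/\eps$, run the algorithm of Theorem \ref{fit} for $\eta=\eps,2\eps,4\eps,\dots,4$, and let $\tilde P$ be the first output. If all runs fail, let $\tilde P$ be the point mass at $0$.

If $s>1/\eps$, we fit a translated binomial law, in the spirit of Daskalakis, Diakonikolas and Servedio (2015). Let $z_\eps$ be a rational with $O(K)$ bits within $\eps$ of the upper quartile of the standard normal law, and set
$$\hat\mu=\frac{q_-+q_+}2,\qquad\hat\sigma=\frac{q_+-q_-}{2z_\eps},\qquad\hat p=\frac{\hat\mu}n\in(0,1),$$
$$\hat m=\min\Big(n,\Big\lfloor\frac{\hat\sigma^2}{\hat p(1-\hat p)}\Big\rfloor\Big),\qquad\hat a=\lfloor(n-\hat m)\hat p\rfloor .$$
Then $\tilde P$ has $\hat a$ parameters equal to $1$, $\hat m$ equal to $\hat p$, and the others equal to $0$.

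\begin{thm}\label{main}
Assume {\rm (H1)-(H2)}. The estimator $\tilde P$ belongs to $\cP_n$, uses
$$O\Big(\frac{\sqrt{\log(1/\eps)}+\log(1/\delta)}{\eps^2}\Big)$$
observations, and is computed in time $\eps^{-C}\log^C(2n/\delta)$. With probability at least $1-\delta$,
$$\tv(\tilde P,P)\le C\big(d(P)+\eps\big).$$
\end{thm}

\subsection{Discussion about the rates}
When $P\in\cP_n$, we have $d(P)=0$. Replacing $\eps$ by a smaller constant multiple then gives the conjectured algorithm. For unrestricted $n$, the sample size is optimal even among estimators that are neither proper nor efficient. Indeed, the term $\eps^{-2}\sqrt{\log(1/\eps)}$ is necessary by Diakonikolas, Kane and Stewart (2016a), and $\eps^{-2}\log(1/\delta)$ is necessary for a single Bernoulli variable. The estimator does not need to know $d(P)$.

\begin{rmk}
If $P$ is given as a table of rationals, we may use it in place of both empirical laws. The same proof then gives a deterministic algorithm which projects $P$ on $\cP_n$, up to a constant factor and an additive error $\eps$, in time polynomial in $1/\eps$ and the size of the table.
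\end{rmk}

\begin{rmk}
The exponent in the running time is large, and we have not tried to reduce it. We also leave open the case of summands with more than two values, whose generating functions are not real-rooted in general.
\end{rmk}

\section{Proofs}
\subsection{Proof of Theorem \ref{main}}
Properness and the running time follow from the construction and Theorem \ref{fit}. Let $P^*\in\cP_n$ attain $d(P)$, let $\mu,\sigma^2,F^*$ be its mean, variance and distribution function, and put $\rho=d(P)+\eps$. We may assume that $\rho$ is below a small absolute constant, since the bound is otherwise trivial.

By Lemma \ref{conc}(i), outside an event of probability $2e^{-2N\eps^2}\le\delta/2$, we have $\sup|\hat F-F^*|\le\rho$. We condition on a first sample for which this holds. By Lemma \ref{loc}, $P^*\in\cP(5)$.

\medskip\noindent{\it Case $s\le1/\eps$.} Let $\zeta=\sum_j|\hat P(I_j)-P^*(I_j)|$. Couple each observation of the second sample with a variable of law $P^*$ from which it differs with probability $d(P)$. This gives
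$$\E\zeta\le2d(P)+N^{-1/2}\sum_j\sqrt{P^*(I_j)} .$$
Put $w_j=1+(jh/s)^2$. Since $s/h\le C\kappa$, we have $\sum_j1/w_j\le1+\pi s/h\le C\kappa$. Since $h\le s$ and $P^*\in\cP(5)$, we have, for $X$ with law $P^*$,
$$\sum_jw_jP^*(I_j)\le1+s^{-2}\,\E(|X-c|+s)^2\le C .$$
The Schwarz inequality yields $\E\zeta\le2d(P)+C\sqrt{\kappa/N}\le C\rho$. Changing one observation changes $\zeta$ by at most $2/N$. By Lemma \ref{conc}(ii), $\zeta\le C\rho$ outside an event of probability $e^{-N\eps^2/2}\le\delta/2$.

By Proposition \ref{hist}(i), every $Q\in\cP(10)$ satisfies $\gamma_N(Q)\le3$ and
\begin{equation}\label{compare}
\Big|\gamma_N(Q)-\sum_j|Q(I_j)-P^*(I_j)|\Big|\le\eps+\zeta .
\end{equation}
The law given by Theorem \ref{struct} is therefore $\eta$-feasible as soon as $\eta\ge\min(3,7\eps+\zeta)$. So the search stops at some $\eta\le2(7\eps+\zeta)$, and $\tilde P$ is within $\eps$ of an $\eta$-feasible law $Q$. By (\ref{compare}) and Proposition \ref{hist}(ii), $\tv(Q,P^*)\le\eta+\zeta+4\eps\le C\rho$. The triangle inequality concludes.

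\medskip\noindent{\it Case $s>1/\eps$.} Here $\sigma\ge1/(6\eps)$. Let $\Phi$ be the standard normal distribution function. Lemma \ref{normal} and the definition of $q_\pm$ give
$$\big|\Phi((q_\pm-\mu)/\sigma)-(2\pm1)/4\big|\le C\rho .$$
As $\rho$ is small, this implies $|\hat\mu-\mu|+|\hat\sigma-\sigma|\le C\rho\sigma$.

The mean of $\tilde P$ is within $1$ of $\hat\mu$, and its variance is within $1/4$ of $\min(\hat\sigma^2,\hat\mu(1-\hat\mu/n))$. The map $u\mapsto u(1-u/n)$ is $1$-Lipschitz on $[0,n]$, and $\sigma^2\le\mu(1-\mu/n)$ by concavity. Hence $\hat\mu(1-\hat\mu/n)\ge\sigma^2-C\rho\sigma$, and
$$|\mu_{\tilde P}-\mu|\le C\rho\sigma,\qquad|\sigma_{\tilde P}^2-\sigma^2|\le C\rho\sigma^2 .$$
The normal laws with these two pairs of moments are within $C\rho$ in total variation, and rounding does not increase that distance. Applying Lemma \ref{normal} to $\tilde P$ and to $P^*$, we get $\tv(\tilde P,P^*)\le C\rho$. $\Box$

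\subsection{Proof of Theorem \ref{fit}}
Call a point of $\cZ$ \emph{admissible} if all parameters of $D_0$ lie in $[0,1]$. Call it \emph{regular} if these $d_0$ parameters are distinct and lie in $(0,1)$.

We use the following inequality, valid for integers $r_0\ge r_1\ge\dots\ge0$ with finite sum:
\begin{equation}\label{chain}
\sum_b2^br_b\le2^{\sum_br_b}-1 .
\end{equation}
To see it, let $t_i=\#\{b:r_b\ge i\}$ for $i\ge1$. The left side equals $\sum_i(2^{t_i}-1)$, which is at most $2^{\sum_it_i}-1$, and $\sum_it_i=\sum_br_b$.

\medskip\noindent{\it Step 1. An admissible point defines an $\eta$-feasible law.}
By (\ref{S1}), the parameters of $A_b$ and those of $D_{b+1}$ form sub-multisets of the parameters of $D_b$. All of them thus lie in $[0,1]$. Define $Q\in\cP_n$ by taking $a$ parameters equal to $1$, each parameter of $A_b$ repeated $2^b$ times, and zeros for the rest. This is possible because $a+\sum_b2^b\alpha_b\le n$.

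Then $\E(1+y)^{X-a}$ is the polynomial $G$ of (\ref{logder}). By (\ref{S2}) and (\ref{S3}), $Q\in\cP(10)$ and $\gamma_N(Q)\le\eta$.

Let $x\in(0,1)$ be a parameter of $Q$ with multiplicity $m$, and let $r_b$ be its multiplicity as a parameter of $D_b$. Then $m\le\sum_b2^br_b$, so (\ref{chain}) gives $1+\lfloor\log_2m\rfloor\le\sum_br_b$. Summing over $x$, we obtain $\ell(Q)\le\sum_bd_b\le B$. Note also that $Q$ has at most $d_0$ distinct parameters in $(0,1)$, and fewer than $d_0$ if the point is not regular.

\medskip\noindent{\it Step 2. An $\eta$-feasible law defines an admissible point.}
Let $Q$ be $\eta$-feasible, with $a$ parameters equal to $1$ and distinct parameters $x_1,\dots,x_k$ in $(0,1)$ of multiplicities $m_j$. Set
$$D_b=\prod_{j:\,m_j\ge2^b}(1+x_jy),\qquad A_b=\prod_{j:\,\lfloor m_j/2^b\rfloor\ {\rm odd}}(1+x_jy),$$
and let $d_b,\alpha_b$ be their degrees. We have
$$\sum_bd_b=\ell(Q)\le B,\qquad\sum_b2^b\alpha_b=\sum_jm_j<2^B,\qquad0\le\mu_Q-a\le\sum_jm_j .$$
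So these integers form a shape, with $d_0=k$. Define $U_b,V_b,W_b$ by (\ref{S1}) and put $e_l=\E\binom{X-a}l$. Then (\ref{S2}) holds by (\ref{logder}), and (\ref{S3}) holds by feasibility. Choosing the auxiliary unknowns accordingly, we obtain an admissible point.

\medskip\noindent{\it Step 3. Some connected component consists of regular points.}
Suppose that an $\eta$-feasible law exists. By Step 2, some shape has an admissible point. Among such shapes, choose one for which $d_0$ is minimal.

Every admissible point of this shape is regular. Otherwise, Step 1 would give an $\eta$-feasible law with $k<d_0$ distinct parameters in $(0,1)$, and Step 2 would contradict minimality.

The admissible points form a closed subset of $\cZ$, since the roots of a monic polynomial depend continuously on its coefficients. The regular points form an open subset of $\cZ$. Indeed, at a regular point the real polynomial $x^{d_0}D_0(-1/x)$ changes sign $d_0$ times in $(0,1)$, and this persists under small real perturbations. For the chosen shape these two subsets coincide and are nonempty. They are therefore a union of connected components of $\cZ$.

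\medskip\noindent{\it Step 4. The algorithm.}
For each shape, $\cZ$ is the zero set of the sum of the squares of its equations. After clearing denominators, this is an integer polynomial of degree at most four in $O(K)$ variables. The integers $a$ and $c$ enter only through $a-c$, so the coefficients have $(K+\log N)^{O(1)}$ bits.

By Lemma \ref{bpr}(i), we compute at least one point in each connected component of $\cZ$, in time $2^{O(K)}\log^CN$. By Lemma \ref{bpr}(ii), we test whether each computed point is regular. If one is, we approximate the parameters of its polynomials $A_b$ within $\eps2^{-B}$ by rationals in $[0,1]$, and output the law built from them as in Step 1. If no shape yields a regular point, we report failure.

By Steps 1 and 3, a regular point is found if and only if an $\eta$-feasible law exists. By (\ref{chain}), the number of rounded parameters, counted with multiplicity, is $\sum_b2^b\alpha_b<2^B$. Rounding thus changes the law by at most $\eps$ in total variation.

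Finally, the $d_b$ and $\alpha_b$ are $2B$ nonnegative integers with sum at most $2B$. There are at most $\binom{4B}{2B}(20s+2^{B+1}+1)=2^{O(K)}$ shapes, and they can be listed in time $2^{O(K)}\log^C(2n)$. Since $2^{O(K)}=\eps^{-O(1)}$, the result follows. $\Box$

\subsection{Proof of Proposition \ref{hist}}
We start with estimates valid for all $Q\in\cP(10)$, which will also serve for Theorem \ref{struct}.

\medskip\noindent{\it Tails.} We have $Jh\ge C_1(K+\kappa s)/C$, $|\mu_Q-c|\le10s$ and $\sigma_Q\le10s$. For $C_1$ large enough, Bernstein's inequality gives the first of the bounds
\begin{equation}\label{tail}
Q(\Z\setminus I)\le\eps,\qquad|I|\le h|I|\le C\eps^{-2}.
\end{equation}
The second follows from $h|I|=2Jh^2\le C(K+s^2)$.

\medskip\noindent{\it High frequencies.} If $T<\pi$, then $s>20$, and so $\sigma_Q^2\ge s^2/200$. By Proposition \ref{elem},
\begin{equation}\label{high}
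|\psi_Q(t)|\le\exp\Big(-\frac{65^2K}{100\pi^2}\Big)\le\eps^4\qquad\mbox{for }T<|t|\le\pi .
\end{equation}

\medskip\noindent{\it Low frequencies.} Let $M_Q(z)=\E e^{z(X-c)}$ and $a_l(Q)=T^l\,\E(X-c)^l/l!$. Since $T\le\pi$ and $sT\le65\kappa$, Proposition \ref{elem} and Cauchy's inequality give
\begin{equation}\label{growth}
\sup_{|z|\le2T}|M_Q(z)|\le e^{C(sT+s^2T^2)}\le e^{CK},\qquad|a_l(Q)|\le e^{CK}2^{-l}.
\end{equation}
Choose $C_2$ so that $\sum_{l>L}|a_l(Q)|\le\eps^4$. The numbers
$$\omega_{k,l}=\frac1{2\pi}\int_{-T}^T(it/T)^le^{-i(k-c)t}\,dt$$
are real and bounded by $1$ in absolute value. Fourier inversion and (\ref{high}) yield
\begin{equation}\label{taylor}
\Big|Q(k)-\sum_{l=0}^L\omega_{k,l}\,a_l(Q)\Big|\le2\eps^4\qquad\mbox{for all }k\in\Z .
\end{equation}

\medskip\noindent{\it Proof of} (i). By (\ref{growth}) and $T\ge\eps$, we have $|\E(X-c)^l|\le2^{CK^2}$ for $l\le L$. Take for $r_{j,l}$ a dyadic approximation of $(T^l/l!)\sum_{k\in I_j}\omega_{k,l}$ with a sufficiently large multiple of $K^2$ bits. The integrals are elementary, so this takes time $\eps^{-C}$. By (\ref{tail}) and (\ref{taylor}), the total error is at most $2|I|\eps^4+\eps/2\le\eps$.

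\medskip\noindent{\it Proof of} (ii). If $h=1$, the claim follows from (\ref{tail}). If $h\ge2$, then $C_0hT\le1/2$, and in particular $2T\le\pi$. Let $g=Q-Q'$ and $\varphi_T(k)=T\varphi(Tk)$ for $k\in\Z$. By Poisson summation, the Fourier series of $\varphi_T$ equals $\varphi^*(t/T)$ on $[-\pi,\pi]$. Hence (\ref{high}) gives $\|g-\varphi_T*g\|_\infty\le2\eps^4$. Also $\sum_k|\varphi_T(k+1)-\varphi_T(k)|\le T\int|\varphi'|\le C_0T$, so that
$$\sum_{k\in I}|g(k+1)-g(k)|\le C_0T\|g\|_1+4|I|\eps^4 .$$
Write $g(I_j)=\sum_{k\in I_j}g(k)$. Comparing $g$ with its average on a bin, we find
$$\sum_{k\in I_j}|g(k)|\le|g(I_j)|+h\sum_{k\in I_j}|g(k+1)-g(k)| .$$
Sum over $j$ and use (\ref{tail}). This gives $\|g\|_1\le\sum_j|g(I_j)|+\|g\|_1/2+3\eps$, which is (ii). $\Box$

\subsection{Proof of Theorem \ref{struct}}
Let $\sigma^2\le25\eps^{-2}$ be the variance of $P^*$.

\medskip\noindent{\it Step 1. Moving away from the endpoints.}
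Put $\beta=\eps^4$. Divide the parameters of $P^*$ lying in $(0,\beta)$ into groups with sum in $[\beta,2\beta)$, and a remainder with sum less than $\beta$. Replace the remainder by zeros. Replace each group, with sum $S$, by one parameter $S$ and zeros.

The sum of the Bernoulli variables in a group equals $0$ with probability at least $1-S$, and equals $1$ with probability at least $S(1-S)$. So the replacement changes the law by at most $S^2$ in total variation. It preserves the mean and changes the variance by at most $S^2$. The sum of $S^2$ over all groups is at most $4\beta\sigma^2$.

Treat the parameters in $(1-\beta,1)$ symmetrically. We obtain $P^0\in\cP_n$ with $\tv(P^0,P^*)\le\eps$, whose mean and variance are within $\eps$ of those of $P^*$. Its parameters other than $0$ and $1$, say $p_1^0,\dots,p_\nu^0$, lie in $[\beta,1-\beta]$. Each contributes at least $\beta/2$ to the variance, so $\nu\le C\eps^{-6}$. If $\nu=0$, we take $Q=P^0$. Assume now that $\nu\ge1$.

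\medskip\noindent{\it Step 2. A penalized criterion.}
Let
$$R=4+s/\kappa,\qquad\theta=e^{-\Lambda K},\qquad\tau=\theta^2\eps^7,$$
where $\Lambda\ge4$ is an absolute constant to be chosen in Step 3. Note that $R\le2/\eps$ and $1\le RT\le80$. For $p\in(0,1)^\nu$, put $\Delta_l(p)=\sum_ip_i^l-\sum_i(p_i^0)^l$ and
$$\Gamma(p)=\sum_{l\ge1}\frac{\Delta_l(p)^2}{(2R)^{2l}}+\tau\sum_{i=1}^\nu\log\frac1{p_i(1-p_i)} .$$
This function is smooth, all its terms are nonnegative, and it tends to infinity at the boundary. It thus has a minimizer $p\in(0,1)^\nu$, and
$$\Gamma(p)\le\Gamma(p^0)\le\tau\nu\log(2/\beta)\le\theta^2 .$$
Writing $\Delta_l=\Delta_l(p)$, we deduce that
\begin{equation}\label{close}
|\Delta_l|\le\theta(2R)^l\qquad\mbox{for all }l\ge1 .
\end{equation}
Let $Q$ be obtained from $P^0$ by replacing $p^0$ with $p$. The mean changes by $\Delta_1$ and the variance by $\Delta_1-\Delta_2$. Both changes are at most $6R^2\theta\le\eps$ in absolute value. Hence $P^0$ and $Q$ belong to $\cP(10)$.

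\medskip\noindent{\it Step 3. The law $Q$ is close to $P^*$.}
For $|z|\le1/(8R)$, the number $y=e^z-1$ satisfies $|y|\le1/(4R)$, and
$$\frac{M_Q(z)}{M_{P^0}(z)}=\prod_i\frac{1+p_iy}{1+p_i^0y}=\exp\Big(\sum_{l\ge1}\frac{(-1)^{l-1}}l\Delta_ly^l\Big).$$
By (\ref{close}), the exponent has modulus at most $\theta$. Since $1/(8R)\le2T$, (\ref{growth}) gives $|M_Q-M_{P^0}|\le2\theta e^{CK}$ on this disc. By Cauchy's inequality,
$$\sum_{l=0}^L|a_l(Q)-a_l(P^0)|\le2\theta e^{CK}\sum_{l=0}^L(8RT)^l\le\theta e^{C'K},$$
where $C'$ is absolute and does not depend on $\Lambda$. Take $\Lambda=C'+4$. Then (\ref{taylor}) gives $|Q(k)-P^0(k)|\le5\eps^4$ for all $k$. By (\ref{tail}), $\|Q-P^0\|_1\le3\eps$, and therefore $\tv(Q,P^*)\le3\eps$.

\medskip\noindent{\it Step 4. The law $Q$ has small length.}
Consider
$$f(\xi)=2\sum_{l\ge1}\frac{l\Delta_l}{(2R)^{2l}}\,\xi^{l-1},\qquad H(\xi)=\xi(1-\xi)f(\xi)-\tau(1-2\xi).$$
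By (\ref{close}), these functions are analytic for $|\xi|<2R$. On the disc $|\xi|\le R$ we have $|f|\le(2\theta/R)\sum_ll2^{-l}\le\theta$, and hence $|H|\le R^2$. The equation $\partial\Gamma/\partial p_i=0$ reads $H(p_i)=0$. Thanks to the barrier, $|H(0)|=|H(1)|=\tau$.

Let $x_1,\dots,x_k$ be the distinct values of the $p_i$, with multiplicities $m_j$. The discs $|\xi|\le R$ and $|\xi-1|\le R/2$ both contain $[0,1]$, and the second is included in the first. Jensen's formula on these two discs gives
$$\prod_{j=1}^k\frac R{x_j}\le\frac{R^2}\tau,\qquad\prod_{j=1}^k\frac R{2(1-x_j)}\le\frac{R^2}\tau .$$
Put $v_j=m_jx_j(1-x_j)$, so that $\sum_jv_j=\sigma_Q^2\le100s^2\le100KR^2$. Using $t\le e^t$, we get
$$2^{\ell(Q)}\le\prod_j2m_j=\prod_j\frac{4v_j}{R^2}\;\prod_j\frac{R^2}{2x_j(1-x_j)}\le e^{400K}\,\frac{R^4}{\tau^2}\le e^{CK}.$$
This defines $C_3$ and ends the proof. $\Box$

\subsection{Proof of Lemma \ref{loc}}
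Let $X$ have law $P^*$, with mean $\mu$ and variance $\sigma^2$. The assumption gives
$$F^*(q_-)\ge\tfrac15,\quad F^*(q_--1)\le\tfrac3{10},\quad F^*(q_+)\ge\tfrac7{10},\quad F^*(q_+-1)\le\tfrac45 .$$
The events $\{X\le q_\pm\}$ and $\{X\ge q_\pm\}$ all have probability at least $1/5$. Chebyshev's inequality then gives $|q_\pm-\mu|\le\sqrt5\,\sigma$, so that $s\le1+2\sqrt5\,\sigma\le5\sqrt{1+\sigma^2}$.

On the other hand, the $s$ integers from $q_-$ to $q_+$ carry mass at least $2/5$. If $\sigma>0$, Proposition \ref{elem} and Fourier inversion bound each atom by $\sqrt{\pi/8}/\sigma$. Thus $\sigma\le2s$ in all cases, which gives $1+\sigma^2\le5s^2$ and $|\mu-c|\le5s$. $\Box$

\section{Appendix}
The first lemma collects standard results of computational real algebraic geometry. For (i), see Renegar (1992) or Basu, Pollack and Roy (2006, Chapters 12 and 13). Part (ii) is cylindrical decomposition of the plane (Chapter 11 of the same book), followed by bisection.

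\begin{lem}\label{bpr}
{\rm (i)} Given a polynomial of degree at most $d\ge2$ in $v$ variables, with integer coefficients of at most $t$ bits, one can compute in time $t^{O(1)}d^{O(v)}$ a finite subset of its real zero set which meets every connected component of that set. Each point is given as $(g_1(\vartheta)/g_0(\vartheta),\dots,g_v(\vartheta)/g_0(\vartheta))$, where $\vartheta$ is a specified real root of a polynomial $g$. The polynomials $g,g_0,\dots,g_v$ have degree $d^{O(v)}$ and integer coefficients of $t\,d^{O(v)}$ bits.

{\rm (ii)} Let a nonzero univariate polynomial have coefficients given in this form, with a common $\vartheta$. Its distinct roots in $(0,1)$ can be counted, and approximated within $2^{-b}$, in time polynomial in $b$ and in the degrees and bit sizes of the data.
\end{lem}

The second lemma is Theorem 7.1 of Chen, Goldstein and Shao (2011).

\begin{lem}\label{normal}
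Let $Q\in\cP_n$ with $\sigma_Q>0$, and let $Q'$ be the law of a normal variable with mean $\mu_Q$ and variance $\sigma_Q^2$, rounded to the nearest integer. Then $\tv(Q,Q')\le C/\sigma_Q$.
\end{lem}

The last lemma recalls the inequalities of Massart (1990) and McDiarmid (1989).

\begin{lem}\label{conc}
Consider $N$ independent variables with distribution function $F$, and let $t>0$.

{\rm (i)} Their empirical distribution function satisfies ${\mathbb P}(\sup|\hat F-F|>t)\le2e^{-2Nt^2}$.

{\rm (ii)} If a function $\zeta$ of these variables changes by at most $2/N$ when one of them is changed, then ${\mathbb P}(\zeta>\E\zeta+t)\le e^{-Nt^2/2}$.
\end{lem}

\end{document}
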